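\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Eigenvalue counting on Lipschitz conical domains]{Eigenvalue counting for Robin Laplacians on Lipschitz conical domains, and the optimal remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the eigenvalues below $-\alpha^2-\lambda$ of the Laplacian with the Robin condition $\partial u/\partial\nu=\alpha u$, $\alpha>0$, on a conical domain of $\RR^{n+1}$, $n\ge2$, with cross-section $\Theta\subset\SSS^n$. For every Lipschitz cross-section, their number multiplied by $\lambda^{n/2}$ converges as $\lambda\to0+$ to
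\[
\frac{\Gamma(n/2)}{(4\pi)^{n/2}\,n!}\,\alpha^n\int_{\partial\Theta}\kappa_+^n\dd s,
\]
where $\kappa$ is the distributional mean curvature of $\partial\Theta$, and the integral is understood as $+\infty$ if $\kappa$ has no upper bound in $L^n$. For $C^{3,1}$ cross-sections the remainder in the counting function is $\cO(\lambda^{-(n-1)/2})$. This order is attained on a circular cone, while no rate of convergence holds for general $C^2$ cross-sections. The leading term for $n=2$ and $C^4$ cross-sections is due to Bruneau, Pankrashkin and Popoff.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RR^d$ be a Lipschitz domain and let $\alpha>0$. The Robin Laplacian $Q^\Omega_\alpha$ is the self-adjoint operator in $L^2(\Omega)$ with the quadratic form
\[
q^\Omega_\alpha(u)=\int_\Omega|\nabla u|^2\dd X-\alpha\int_{\partial\Omega}u^2\dd S,\qquad u\in H^1(\Omega).
\]
We keep $\alpha$ fixed and take $d=n+1\ge3$. We assume that $\Omega$ is a \emph{conical domain}: outside a ball it agrees with a cone $\Lambda=\{r\theta:r>0,\ \theta\in\Theta\}$, whose cross-section $\Theta\subset\SSS^n$ is a Lipschitz domain with non-empty boundary. We put $\Sigma=\partial\Lambda\setminus\{0\}$ and write $\dd s$ for the surface measure of $\partial\Theta$. When $\partial\Theta$ is smooth, $\kappa$ denotes the sum of its principal curvatures in $\SSS^n$, with the sign that makes it non-negative for convex cones. For $n=2$ this is the geodesic curvature.

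Let $\cN(A,\mu)\in[0,+\infty]$ be the rank of the spectral projector of $A$ on $(-\infty,\mu)$. Closing this interval would not affect any of the statements below. The following facts are known.

\begin{prop}\label{known}
{\rm(Pankrashkin \cite{P})} If $\Theta$ is of class $C^2$, the essential spectrum of $Q^\Omega_\alpha$ is $[-\alpha^2,+\infty)$, and the discrete spectrum is infinite as soon as $\kappa>0$ somewhere.

{\rm(Bruneau, Pankrashkin and Popoff \cite{BPP})} If $d=3$ and $\Theta$ is of class $C^4$, then
\begin{equation}\label{bpp}
\cN(Q^\Omega_\alpha,-\alpha^2-\lambda)=\frac{\alpha^2}{8\pi\lambda}\int_{\partial\Theta}\kappa_+^2\dd s+o\Big(\frac1\lambda\Big),\qquad\lambda\to0+.
\end{equation}
\end{prop}

We remove both hypotheses of \eqref{bpp}, and we find the true size of its remainder. To do so we need a notion of curvature for Lipschitz cross-sections.

A \emph{chart} consists of orthonormal coordinates $X=(x,z)\in\RR^n\times\RR$, an open cone $U\subset\RR^n\setminus\{0\}$, a number $\delta>0$, and a Lipschitz function $f:\RR^n\to\RR$, positively homogeneous of degree one, such that $\Lambda$ is given by $z>f(x)$ inside
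\[
\cU=\{(x,z):x\in U,\ |z-f(x)|<\delta|x|\}.
\]
The Lipschitz property of $\Theta$ means that such sets $\cU$ cover $\Sigma$. In a chart, the mean curvature of $\Sigma$ is the distribution
\[
H_f=\dv\frac{\nabla f}{W}\in\mathcal D'(U),\qquad W=\sqrt{1+|\nabla f|^2}.
\]
Functions on $\partial\Theta$ that represent curvatures are extended to $\Sigma$ by homogeneity of degree $-1$, and in a chart they are regarded as functions of $x$. We call $g\in L^n(\partial\Theta)$, $g\ge0$, an \emph{upper curvature} if $H_f\le g$ in $\mathcal D'(U)$ for every chart. Define
\[
\cI(\Theta)=\inf\Big\{\int_{\partial\Theta}g^n\dd s:\ g\text{ is an upper curvature}\Big\},\qquad\inf\emptyset=+\infty,
\]
and
\[
c_n=\frac{\Gamma(n/2)}{(4\pi)^{n/2}\,n!},\qquad\text{so that}\quad c_2=\frac1{8\pi}.
\]
Our main result makes no regularity assumption beyond the definition of a conical domain.

\begin{theorem}\label{main}
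For every conical domain $\Omega\subset\RR^{n+1}$, $n\ge2$, with a Lipschitz cross-section $\Theta$,
\[
\lim_{\lambda\to0+}\lambda^{n/2}\,\cN(Q^\Omega_\alpha,-\alpha^2-\lambda)=c_n\,\alpha^n\,\cI(\Theta)\quad\text{in }[0,+\infty].
\]
\end{theorem}

If $\partial\Theta$ is Lipschitz and of class $W^{2,1}$, then $\cI(\Theta)=\int_{\partial\Theta}\kappa_+^n\dd s$, whether or not this is finite. No control of $\kappa_-$ is needed. For instance, if $d=3$ and $\partial\Theta$ is piecewise $C^2$ with only re-entrant corners, then \eqref{bpp} holds and the corners do not contribute. In the other direction, a bound $\cO(\lambda^{-n/2})$ for the counting function, even along one sequence $\lambda\to0$, forces the mean curvature to be a measure whose positive part is in $L^n$.

The second result concerns the remainder. It covers all the cross-sections considered in \cite{BPP}, and it replaces $o(\lambda^{-1})$ in \eqref{bpp} by $\cO(\lambda^{-1/2})$.

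\begin{theorem}\label{sharp}
If $\Theta$ is of class $C^{3,1}$, then, as $\lambda\to0+$,
\[
\cN(Q^\Omega_\alpha,-\alpha^2-\lambda)=\frac{c_n\alpha^n}{\lambda^{n/2}}\int_{\partial\Theta}\kappa_+^n\dd s+\cO\big(\lambda^{-(n-1)/2}\big).
\]
\end{theorem}

The order of this remainder cannot be lowered, and some smoothness is necessary for it.

\begin{prop}\label{optimal}
Let $n\ge2$ and $N(\lambda)=\cN(Q^\Omega_1,-1-\lambda)$.

{\rm(a)} If $\Omega$ is the circular cone of half-aperture $\pi/6$, there is no expansion of the form $N(\lambda)=A\lambda^{-n/2}+B\lambda^{-(n-1)/2}+o(\lambda^{-(n-1)/2})$.

{\rm(b)} For any positive function $\eps(\lambda)$ tending to zero with $\lambda$, there is a convex cone $\Omega$ with a $C^2$ cross-section for which $\lambda^{n/2}N(\lambda)-c_n\cI(\Theta)$ is not $\cO(\eps(\lambda))$.
\end{prop}

We do not determine the least smoothness, between $C^2$ and $C^{3,1}$, under which Theorem~\ref{sharp} holds.

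Theorem~\ref{main} is proved in Sections~\ref{S2}--\ref{S4}. Tubular coordinates are not available on a Lipschitz cone. The upper bound rests instead on an identity in graph coordinates that involves $H_f$ only linearly. The lower bound uses test functions at the points where $\Sigma$ has an osculating paraboloid. The main difficulty is to show that no positive curvature is carried by the other points, and this is deduced from the bound on the counting function itself. Theorem~\ref{sharp} and Proposition~\ref{optimal} are proved in Section~\ref{S5}.

Let us indicate the related work and the origin of the tools. The reduction to a Schr\"odinger operator on the boundary, with the mean curvature as potential, is due to Pankrashkin and Popoff \cite{PP} for large $\alpha$. It was used for counting functions on bounded $C^3$ domains by Kachmar, Keraval and Raymond \cite{KKR}, and on cones in \cite{BPP}. Proposition~\ref{eff} is a variant of it. The bottom of the essential spectrum for cones with corner-type cross-sections was found in \cite{BP}, and individual eigenvalues on sharp cones are studied in \cite{PV}. Exponential test functions are a standard device for the principal eigenvalue \cite{GS,LP}. Section~\ref{S3} borrows Moser's iteration, the contact sets of the Aleksandrov--Bakelman--Pucci method \cite{CC}, and the passage from pointwise to weak inequalities by infimal convolution \cite{Ish,JJ}; see \cite{Sch} for related results on weak mean curvature. Sharp remainders for Schr\"odinger operators with smooth slowly decaying potentials were obtained by Tamura \cite{T} and Ivrii \cite{Iv}. In Section~\ref{S5} we sum local estimates over balls adapted to the potential, as in \cite{See,Iv}. The local estimate is of the classical type of Avakumovi\'c \cite{Av}. We claim no novelty for it, and prove it in Appendix~\ref{app} with Pleijel's method \cite{Pl} because the dependence of the constant matters.

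\section{Bracketing and graph coordinates}\label{S2}

\subsection{Notation}
Since $Q^\Omega_\alpha$ is unitarily equivalent to $\alpha^2Q^{\alpha\Omega}_1$, we take $\alpha=1$ and write $N(\lambda)=\cN(Q^\Omega_1,-1-\lambda)$. The letters $c,C$ denote positive constants independent of $\lambda$, and $\lambda$ is always small.

The index $\ind k$ of a real quadratic form $k$ is the supremum of the dimensions of the subspaces on which $k$ is negative definite. One has $\ind(k_1+k_2)\le\ind k_1+\ind k_2$. If $k\ge k'\circ T$ for a linear map $T$, then $\ind k\le\ind k'$. By the min-max principle, $N(\lambda)$ is the index of $q^\Omega_1+(1+\lambda)\|\cdot\|^2$ on compactly supported Lipschitz functions on $\overline\Omega$. Put
\[
\fq_\beta(u)=q^\Lambda_\beta(u)+(1+\lambda)\beta^2\|u\|^2,\qquad\beta>0.
\]
Dilations give
\begin{equation}\label{scale}
\fq_1\big(u(\cdot/\beta)\big)=\beta^{n-1}\fq_\beta(u).
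\end{equation}
Let $b_n$ be $(2\pi)^{-n}$ times the volume of the unit ball of $\RR^n$. If $g\ge0$ is homogeneous of degree $-1$ on $\Sigma$, integration along the rays produces a beta function and yields
\begin{equation}\label{polar}
b_n\int_\Sigma(g-\lambda)_+^{n/2}\dd S=c_n\lambda^{-n/2}\int_{\partial\Theta}g^n\dd s.
\end{equation}

\subsection{Cutting out the vertex}
\begin{lemma}\label{ims}
Let $\cU_1,\dots,\cU_J$ be open cones covering $\Sigma$. There is $C$ such that, for every large $R$ and some $M_R$ independent of $\lambda$,
\[
N(\lambda)\le M_R+\sum_j\ind\Big(\fq_1(u)-C\int_\Lambda\frac{u^2}{|X|^2}\dd X\Big),
\]
the $j$th index being taken over functions supported in $\cU_j\cap\{|X|>R\}$.
\end{lemma}

\begin{proof}
Take smooth functions $\chi_0,\dots,\chi_J$, homogeneous of degree zero, with $\sum\chi_j^2=1$, such that $\chi_0$ vanishes near $\Sigma$ and $\chi_j$ is supported in $\cU_j$ for $j\ge1$. Combine them with a radial partition whose transition region is $R<|X|<2R$, and apply the IMS localization formula. The localization error is at most $C|X|^{-2}1_{|X|>R}$. The piece supported in $|X|\le2R$ has a bounded index, by compactness of the Sobolev and trace embeddings. The piece that involves $\chi_0$ has no boundary term and is non-negative for large $R$.
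\end{proof}

\subsection{The quadratic form in a chart}
Let $L$ be the Lipschitz constant of $f$, and put $W_p=\sqrt{1+|p|^2}$ and $W_*=\sqrt{1+L^2}$. For $u$ supported in $\cU$, let $v(x,t)=u(x,f(x)+t)$, extended by zero to $\RR^n\times\RR_+$. With $\nabla v$ the gradient in $x$,
\begin{multline}\label{graph}
\fq_\beta(u)=\iint\big(|\nabla v|^2-2v_t\nabla f\cdot\nabla v+W^2v_t^2+(1+\lambda)\beta^2v^2\big)\dd t\dd x\\
-\beta\int Wv(x,0)^2\dd x.
\end{multline}

\section{Lower bound for the counting function}\label{S3}

\subsection{Regular points}
In a chart, call $y\in U$ \emph{regular} if there is a polynomial $P$ of degree at most two such that, as $\zeta\to0$, the quotient $(f-P)(y+\zeta)/|\zeta|^2$ has a non-negative lower limit and has approximate limit zero. Such a $P$ is unique. Let $H(y)=H_P(y)$ be the mean curvature of its graph at $y$, and let $H=0$ at all other points.

These notions do not depend on the chart. Indeed, let $\rho$ be the signed distance to the graph of $P$, positive above it. The definition says that $\rho(X)/|X-X_0|^2$, $X\in\Sigma$, has the two stated properties at $X_0=(y,f(y))$. In any other chart, $\Lambda$ contains a small open cone with vertex $X_0$ around the vertical direction, so the vertical derivative of $\rho$ at $X_0$ is positive. Hence $\{\rho=0\}$ is a smooth graph in that chart too, and $\rho$ is comparable to the height above it. Thus $H$ is a function on $\Sigma$, homogeneous of degree $-1$.

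Call $y\in U$ a \emph{contact point} if, for some $k\in\mathbb N$, the function $f+k|\cdot|^2$ agrees with its convex envelope at $y$. Every regular point is a contact point. Conversely, $y$ is regular if the set where the two functions agree has density one at $y$ and the envelope has a second order expansion there. By Aleksandrov's theorem \cite{EG}, \emph{almost every contact point is regular}, and $H$ is measurable.

\begin{prop}\label{fatou}
One has $\liminf_{\lambda\to0+}\lambda^{n/2}N(\lambda)\ge c_n\int_{\partial\Theta}H_+^n\dd s$.
\end{prop}

\begin{proof}
Put $h=\sqrt\lambda$ and $\beta=1/\lambda$. Let $y$ be regular, with $P,\rho,X_0$ as above, and let $\Pi=\{z=\nabla P(y)\cdot x\}$. For $u=ve^{-\beta\rho}$ supported near $X_0$, the equality $|\nabla\rho|=1$ gives
\[
|\nabla u|^2+\beta^2u^2=e^{-2\beta\rho}\big(|\nabla v|^2+\beta v^2\Delta\rho\big)-\beta\dv(u^2\nabla\rho).
\]
The integral of the last term over $\Lambda$ is at most $\beta\int_\Sigma u^2\dd S$. Taking $v(X)=\varphi((X-X_0)/h)$ with $\varphi\in C_c^\infty(\RR^d)$, we get
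\[
2h^{-n}\fq_\beta(u)\le\int\Big(|\nabla\varphi(Y)|^2+\big(1+\Delta\rho(X_0+hY)\big)\varphi(Y)^2\Big)\dd\mu_h(Y),
\]
where $\mu_h$ is the image of $2\beta h^{-n}e^{-2\beta\rho}1_\Lambda\dd X$ under $X\mapsto Y=(X-X_0)/h$.

Write $X=(y+h\zeta,P(y+h\zeta)+h^2\tau)$. For bounded $Y$, the measure $\mu_h$ is
\[
2\exp\big(-2(1+o(1))\tau/W_{\nabla P(y)}\big)\dd\zeta\dd\tau\quad\text{on}\quad\tau>h^{-2}(f-P)(y+h\zeta).
\]
The lower endpoint is at least $-o(1)$, uniformly, and it tends to zero in measure. So $\mu_h$ converges vaguely to the surface measure of $\Pi$. Since $\Delta\rho(X_0)=-H(y)$,
\begin{equation}\label{blow}
2h^{-n}\fq_\beta(u)\le\int_\Pi\big(|\nabla\varphi|^2+(1-H(y))\varphi^2\big)\dd S+o(1).
\end{equation}
This is uniform when $\varphi$ runs over a bounded subset of a finite-dimensional space and over bounded translates of it along $\Pi$.

Divide $\RR^n$ into cubes of side $Mh$. Let $m_h(y)$ be the index of $\fq_\beta$ on the functions supported above the interior of the cube containing $y$, in a thin fixed layer along $\Sigma$. Let $m(y,M)$ be the number of Dirichlet eigenvalues below $H(y)-1$ of the parallelepiped of $\Pi$ lying over a cube of side $M$. Extend test functions on this parallelepiped so that they are constant in the normal direction near $\Pi$. Then \eqref{blow} gives $\liminf_{h\to0}m_h(y)\ge m(y,M)$. By the classical Weyl law,
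\[
M^{-n}m(y,M)\to b_nW_{\nabla P(y)}\big(H(y)-1\big)_+^{n/2},\qquad M\to\infty,
\]
and $W_{\nabla P(y)}=W(y)$ at almost every regular point.

Take finitely many disjoint compact subsets of $\Sigma$, each lying in a chart over a set $E_i$. Test functions above different cubes have disjoint supports, so \eqref{scale} gives $N(\lambda)\ge\sum_i(Mh)^{-n}\int_{E_i}m_h\dd y$. Apply Fatou's lemma as $h\to0$, and again as $M\to\infty$. Then exhaust $\Sigma$ and use \eqref{polar}.
\end{proof}

\subsection{Contact sets}
For $\eps\in(0,1)$ consider the infimal convolution
\begin{equation}\label{infconv}
f_\eps(x)=\min_{y\in\RR^n}\Big(f(y)+\frac{|x-y|^2}{2\eps}\Big).
\end{equation}
If $y$ is a minimizer, then $p=(x-y)/\eps$ satisfies $|p|\le L$ and
\begin{equation}\label{touch}
f(\xi)\ge f(y)+p\cdot(\xi-y)-\frac{|\xi-y|^2}{2\eps}\quad(\xi\in\RR^n),\qquad x\cdot y=|y|^2+\eps f(y).
\end{equation}
The last equality holds because $f$ is linear on the ray through $y$. The next lemma is the key step. It excludes convex edges and all other concentrations of positive curvature.

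\begin{lemma}\label{null}
Assume that $\liminf_{\lambda\to0+}\lambda^{n/2}N(\lambda)<\infty$. Every point of $U$ is the centre of a ball $B_0$ with the following property. If $\eps\in(0,1)$ and $Y\subset B_0$ is a compact null set, then the set $\Gamma(Y)$ of all $x$ for which \eqref{infconv} has a minimizer in $Y$ is null.
\end{lemma}

\begin{proof}
Put $\sigma=n/(n-1)$. Choose $B_0$ and $\delta_0$ so small that
\[
Z=\{(x,z):x\in\overline{2B_0},\ 0\le z-f(x)\le\delta_0\}
\]
lies in $\cU$ and the sets $\sigma^iZ$, $i\ge0$, are disjoint. Set
\[
h=\sqrt\lambda,\qquad\beta_j=\sigma^j/\lambda,\qquad\ell_j=h\sigma^{-j},\qquad\text{so that}\quad\lambda\beta_j^2=\ell_j^{-2}.
\]
The constants below may depend on $\eps$, but not on $j$ or $\lambda$.

{\sc Step 1: good points.} Call $y\in B_0$ \emph{$j$-good} if $\fq_{\beta_i}(u)\ge0$ for all $i\ge j$ and all $u$ supported in the part of $Z$ above $B(y,\ell_j)$. Otherwise call it \emph{$j$-bad}. Consider disjoint balls $B(y,\ell_j)$ with $j$-bad centres. Each supplies a function $u(\cdot/\beta_i)$ on which $\fq_1$ is negative. These functions have disjoint supports, whether or not the values of $i$ agree, and they vanish where $\Omega$ differs from $\Lambda$. So there are at most $N(\lambda)$ such balls. Consequently the $j$-bad points are covered by $N(\lambda)$ balls of radius $2\ell_j$, and at most $N(\lambda)$ points are $j$-bad for every $j$.

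{\sc Step 2: a mean value inequality.} Let $y$ be $j$-good and $B=B(y,\ell_j)$. Let $w$ be $f$ minus an affine function with gradient $p$, where $|p|\le L$, and put $\gamma_i=\beta_i/W_p$. We claim that
\begin{equation}\label{moser}
e^{-2\gamma_jw(y)}\le C\ell_j^{-n}\int_Be^{-2\gamma_jw}\dd x.
\end{equation}
Fix $i\ge j$ and write $\beta=\beta_i$, $\gamma=\gamma_i$. In \eqref{graph} take $v=V(x)\psi(t)$, where $V$ is Lipschitz with support in $B$ and $\psi(t)=\sinh(\gamma(\delta_0-t)_+)/\sinh(\gamma\delta_0)$. We have
\[
2\gamma\int\psi^2\le1,\qquad2\int\psi\psi'=-1,\qquad2\gamma\int\psi'^2\le(1+\lambda)\gamma^2,
\]
the last inequality because $\gamma\ge c/\lambda$. Hence
\[
0\le2\gamma\,\fq_\beta(u)\le\int\Big(|\nabla V|^2+2\gamma V\nabla V\cdot\nabla f+\big(\gamma^2(W-W_p)^2+C\ell_i^{-2}\big)V^2\Big)\dd x.
\]
Here $\nabla f$ may be replaced by $\nabla w$, since $\int V\nabla V=0$. Moreover $(W-W_p)^2\le L^2W_*^{-2}|\nabla w|^2$. For $V=\varphi e^{-\gamma w}$ one has
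\[
|\nabla V|^2+2\gamma V\nabla V\cdot\nabla w=e^{-2\gamma w}|\nabla\varphi|^2-\gamma^2V^2|\nabla w|^2.
\]
As $L^2W_*^{-2}<1$, we obtain the Caccioppoli inequality
\[
\int\big|\nabla(\varphi e^{-\gamma_iw})\big|^2\dd x\le C\int e^{-2\gamma_iw}\big(|\nabla\varphi|^2+\ell_i^{-2}\varphi^2\big)\dd x,\qquad\varphi\in C_c^\infty(B).
\]
Rescale $B$ to the unit ball. Put $\Phi=e^{-\gamma_jw}$, and let $B^k$ be the concentric ball of radius $(1+2^{-k})/2$. The inequality with $i=j+k$ and the embedding $H^1_0\subset L^{2\sigma}$ give
\[
\|\Phi\|_{L^{2\sigma^{k+1}}(B^{k+1})}\le C^{(k+1)\sigma^{-k}}\|\Phi\|_{L^{2\sigma^k}(B^k)},\qquad k\ge0.
\]
The product of these constants converges, and \eqref{moser} follows.

{\sc Step 3: slopes at good points.} Let $B'$ be a ball of radius $\ell_j$, with centre $y'$. We show that
\begin{equation}\label{slopes}
\big|\Gamma(\{y\in B'\cap B_0:\ y\text{ is $j$-good}\})\big|\le Ch^{n-1}\ell_j=Ch^n\sigma^{-j},
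\end{equation}
where $|\cdot|$ is the outer measure. Let $x$ have a $j$-good minimizer $y\in B'$. Put $p=(x-y)/\eps$ and $w(\xi)=f(\xi)-f(y)-p\cdot(\xi-y)$. Then $w(y)=0$. By \eqref{touch} and $\gamma_j\ell_j^2\le1$, we have $\gamma_jw\ge-C$ on $B(y,\ell_j)$. Thus \eqref{moser} shows that
\[
S=\{\xi\in B(y,\ell_j):|w(\xi)|\le C/\beta_j\}\subset2B'\quad\text{satisfies}\quad|S|\ge c\ell_j^n.
\]
Consider two such triples $(x,y,p)$ whose slopes $p$ differ by at least $Mh$. The difference of the two functions $w$ is affine, with gradient of length at least $Mh$. So the two sets $S$ meet inside a slab of width $C/(\beta_jMh)=C\ell_j/M$. If there are $k$ triples with pairwise $Mh$-separated slopes, then
\[
kc\,\ell_j^n-Ck^2\ell_j^n/M\le|2B'|.
\]
This is false if we fix first $k$, and then $M$, large enough. Hence the slopes lie in a bounded number of balls of radius $Ch$, and so do the points $x=y+\eps p$. By the equality in \eqref{touch}, these points also satisfy $x\cdot y'=|y'|^2+\eps f(y')+\cO(\ell_j)$. Since $|y'|\ge c$, this proves \eqref{slopes}.

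{\sc Step 4: covering.} Fix $J$, and let $Y_h$ be the $h$-neighbourhood of $Y$. The $J$-good points of $Y$ are covered by $C|Y_h|\ell_J^{-n}$ balls of radius $\ell_J$. For $j\ge J$, the points that are $j$-bad and $(j+1)$-good are covered by $CN(\lambda)$ balls of radius $\ell_{j+1}$. If $N(\lambda)<\infty$, only finitely many points remain, and for each of them $\Gamma(\{y\})$ lies in a hyperplane by \eqref{touch}. Summing \eqref{slopes}, we get
\[
|\Gamma(Y)|\le C\sigma^{(n-1)J}|Y_h|+C\sigma^{-J}\lambda^{n/2}N(\lambda).
\]
Let $\lambda\to0$ along a sequence on which $\lambda^{n/2}N(\lambda)$ is bounded, and then let $J\to\infty$.
\end{proof}

\subsection{Identification of the curvature}
\begin{prop}\label{upcurv}
If $\liminf_{\lambda\to0+}\lambda^{n/2}N(\lambda)<\infty$, then $H_+$ is an upper curvature.
\end{prop}

\begin{proof}
By Proposition~\ref{fatou}, $H_+\in L^n(\partial\Theta)$. It suffices to prove that $\langle H_f,\varphi\rangle\le\int\varphi H_+\dd x$ for $0\le\varphi\in C_c^\infty(\frac12B_0)$, where $B_0$ is as in Lemma~\ref{null}.

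The function $f_\eps$ is $L$-Lipschitz, and $|x|^2/2-\eps f_\eps$ is convex. Where $f_\eps$ is differentiable, the minimizer in \eqref{infconv} is unique and equals $y_\eps(x)=x-\eps\nabla f_\eps(x)$. The map $y_\eps$ is continuous on its domain. At almost every $x$, the function $f_\eps$ has a second order expansion with a Hessian $B\le1/\eps$, and $y_\eps$ has the derivative $I-\eps B$; see \cite{EG}. If $f$ is differentiable at $x$, then $p=(x-y)/\eps$ minimizes $|p|^2/2-\nabla f(x)\cdot p+o(1)$ over $|p|\le L$. Therefore $\nabla f_\eps\to\nabla f$ almost everywhere along a sequence $\eps\to0$, and $H_{f_\eps}\to H_f$ as distributions.

Let $a(p)=W_p^{-1}(I-W_p^{-2}p\otimes p)$, so that $H_P=\tr(a(\nabla P)D^2P)$ for smooth $P$. Put $g_\eps=\tr(a(\nabla f_\eps)B)$. The mean curvatures of the mollifications of $f_\eps$ are at most $n/\eps$, and they converge to $g_\eps$ almost everywhere. Fatou's lemma gives
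\begin{equation}\label{semi}
\langle H_{f_\eps},\varphi\rangle\le\int\varphi\,g_\eps\dd x.
\end{equation}

By Lemma~\ref{null} and inner regularity, the preimage under $y_\eps$ of any null subset of $B_0$ is null. By the area formula, the image of the set where $J_\eps:=\det(I-\eps B)$ vanishes is null. The contact points that are not regular also form a null set. Hence, for small $\eps$ and almost every $x\in\frac12B_0$, we have $I-\eps B>0$ and the point $y=y_\eps(x)$ is regular.

Fix such an $x$, and put $p=\nabla f_\eps(x)$. Use the inequality
\[
f(y+\zeta)\ge f_\eps(x+\xi)-|x+\xi-y-\zeta|^2/(2\eps)\quad\text{with}\quad\xi=(I-\eps B)^{-1}\zeta.
\]
It gives $f(y+\zeta)\ge f(y)+p\cdot\zeta+\frac12B(I-\eps B)^{-1}\zeta\cdot\zeta+o(|\zeta|^2)$. So the polynomial $P$ attached to $y$ satisfies $\nabla P(y)=p$ and $D^2P\ge B(I-\eps B)^{-1}$. In particular $x=y+\eps\nabla P(y)$, so $y_\eps$ is injective on the set of these $x$. If $\mu_i>0$ are the eigenvalues of $I-\eps B$, then, since $a(p)\ge c$,
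\[
\eps\big(H(y)-g_\eps(x)\big)\ge c\sum_i\big(\mu_i^{-1/2}-\mu_i^{1/2}\big)^2.
\]
Where $g_\eps>0$, it follows that $g_\eps\le\min(H(y),n/\eps)$ and $\mu_i^{-1/2}\le1+C\sqrt{\eps H(y)}$. Thus
\[
(g_\eps)_+\le J_\eps\,\Psi_\eps\big(H_+(y_\eps)\big),\qquad\Psi_\eps(t):=\min(t,n/\eps)\,(1+C\sqrt{\eps t})^{2n}.
\]
By \eqref{semi} and the area formula,
\[
\langle H_{f_\eps},\varphi\rangle\le\int\Big(\max_{|x-y|\le\eps L}\varphi(x)\Big)\Psi_\eps\big(H_+(y)\big)\dd y.
\]
Finally, $\Psi_\eps(t)\le C(t+t^n)$ and $\Psi_\eps(t)\to t$ as $\eps\to0$. Dominated convergence completes the proof.
\end{proof}

Propositions~\ref{fatou} and~\ref{upcurv} show that, in all cases,
\begin{equation}\label{lower}
\liminf_{\lambda\to0+}\lambda^{n/2}N(\lambda)\ge c_n\cI(\Theta).
\end{equation}

\section{Upper bound for the counting function}\label{S4}

We use three classical results. The first two are the Cwikel--Lieb--Rozenblum bound and a consequence of the Lieb--Thirring inequality of order $1/2$; see \cite{FLW}. For $V\ge0$,
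\begin{align}
\ind\int_{\RR^d}\big(|\nabla v|^2-Vv^2\big)&\le C\int V^{d/2}\qquad(d\ge3),\label{clr}\\
\ind\int_{\RR^n}\big(\lambda|\nabla w|^2+(1-V)w^2\big)&\le C\lambda^{-n/2}\int V^{(n+1)/2}.\label{lt}
\end{align}
By reflection, \eqref{clr} also holds on a half-space. The third result is the Weyl law of Birman and Solomyak \cite{BS}, see also \cite{BNR}. Let $G$ be a measurable, bounded and uniformly positive field of quadratic forms on a ball $B\subset\RR^n$, and let $V$ be bounded and real. Then, on $H^1_0(B)$,
\begin{equation}\label{bs}
\lim_{\lambda\to0+}\lambda^{n/2}\ind\int_B\big(\lambda G(\nabla w)-Vw^2\big)=b_n\int_BV_+^{n/2}(\det G)^{-1/2}\dd x.
\end{equation}
In a chart we take $G(\xi)=|\xi|^2-(\xi\cdot\nabla f)^2/W^2$. It is invariant under dilations of $x$, and $\det G=W^{-2}$.

\begin{lemma}\label{scalar}
Let $V\ge0$ be homogeneous of degree $-1$ on $\RR^n$, with $V\in L^n(\SSS^{n-1})$. Then
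\[
\limsup_{\lambda\to0+}\lambda^{n/2}\ind\int_{\RR^n}\big(G(\nabla w)+(\lambda-V)w^2\big)\le b_n\int(V-1)_+^{n/2}W\dd x.
\]
\end{lemma}

\begin{proof}
By scaling, this is the index of $\int(\lambda G(\nabla w)+(1-V)w^2)$. Fix $\tau\in(0,1/4)$. Since $(n+1)/2<n$, the function $V1_{V>\tau}$ belongs to $L^{(n+1)/2}(\RR^n)$. Let $V_M$ be its restriction to $\{V>M\}\cup\{|x|>M\}$, where $M>1$. By \eqref{lt}, the index of $\int(\tau\lambda G(\nabla w)+(\tau-V_M)w^2)$ is at most $C_\tau\lambda^{-n/2}\int V_M^{(n+1)/2}$.

In the rest of the form, the potential $V-V_M$ is bounded, and it is at most $\tau$ for $|x|>M$. Localize with a fixed partition of unity subordinate to $\{|x|<2M\}$ and $\{|x|>M\}$. The error is at most $\tau$ for small $\lambda$, and the outer piece is non-negative. By \eqref{bs}, the upper limit in the lemma is at most
\[
b_n(1-\tau)^{-n/2}\int(V-1+2\tau)_+^{n/2}W\dd x+C_\tau\int V_M^{(n+1)/2}\dd x.
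\]
Let $M\to\infty$, and then $\tau\to0$.
\end{proof}

\begin{prop}\label{upper}
If $g$ is an upper curvature, then
\[
\limsup_{\lambda\to0+}\lambda^{n/2}N(\lambda)\le c_n\int_{\partial\Theta}g^n\dd s.
\]
\end{prop}

\begin{proof}
Fix a small $\eps>0$, and let $g^\eps$ be the homogeneous extension of $g|_{\partial\Theta}+\eps$. Split $\partial\Theta$ into finitely many Borel sets, each lying in a chart, and shrink the charts to small open neighbourhoods of these sets. This gives a covering with
\begin{equation}\label{overlap}
\sum_j\int_{\partial\Theta\cap\cU_j}(g^\eps)^n\dd s\le\int_{\partial\Theta}(g^\eps)^n\dd s+\eps.
\end{equation}
We apply Lemma~\ref{ims} and estimate the index in one chart. The functions $g$ and $g^\eps$ are set to zero outside $U$.

{\sc Step 1: completing the square.} Put $Dv=Wv_t-\nabla f\cdot\nabla v/W$. The three gradient terms in \eqref{graph} add up to $G(\nabla v)+(Dv)^2$. Let $\chi(t)$ be a bounded Lipschitz function. Integrating $2\chi v\,Dv$ by parts, we obtain
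\begin{multline*}
\fq_1(u)=\iint\Big(G(\nabla v)+(Dv+\chi v)^2+(\lambda+1-\chi^2+W\chi')v^2\Big)\dd t\dd x\\
-\big(1-\chi(0)\big)\int Wv(x,0)^2\dd x-\Big\langle H_f,\int\chi v^2\dd t\Big\rangle.
\end{multline*}
The inequality $H_f\le g$ extends by mollification to non-negative Lipschitz test functions. Take $T=\lambda^{-1/4}$ and $\chi(t)=\tanh\big((T-t)_+/(2W_*)\big)$. Then $1-\chi^2+W\chi'\ge\frac12(1-\chi)^2$, and therefore
\begin{multline}\label{square}
\fq_1(u)\ge\iint\Big(G(\nabla v)+\tfrac13(Dv+v)^2+(\lambda-g1_{t<T})v^2\Big)\dd t\dd x\\
-2e^{-T/W_*}\int Wv(x,0)^2\dd x.
\end{multline}
Introduce
\[
m(x)=\int v^2\dd t,\qquad E(x)=\int(Wv_t+v)^2\dd t=W^2\int v_t^2\dd t+m(x)-Wv(x,0)^2.
\]
Since $Wv(x,0)^2\le\frac12W^2\int v_t^2\dd t+2m$, we have
\[
\int v_t^2\dd t\le2(E+m),\qquad Wv(x,0)^2\le C(E+m).
\]
Also $\eps G(\nabla v)+\frac13(Dv+v)^2\ge c\eps(Wv_t+v)^2$. So, for any $\eta>0$ and small $\lambda$, \eqref{square} implies $\fq_1(u)\ge k_1(v)+k_2(v)$, where
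\begin{align*}
k_1(v)&=\iint\big(\eps G(\nabla v)+\eps\lambda v_t^2-g1_{g>\eta}1_{t<T}\,v^2\big)\dd t\dd x,\\
k_2(v)&=\int\Big((1-2\eps)\int G(\nabla v)\dd t+c\eps E+\big((1-3\eps)\lambda-g1_{g\le\eta}\big)m\Big)\dd x.
\end{align*}

{\sc Step 2: large curvature.} Since $d/2<n$, integration along rays gives $\int_{g>\eta}g^{d/2}\dd x\le C_\eta\int_{\partial\Theta}g^n\dd s$. After rescaling $t$, the bound \eqref{clr} yields
\[
\ind k_1\le C_{\eps,\eta}\,\lambda^{-1/2}T=o(\lambda^{-n/2}).
\]

{\sc Step 3: projection on one transversal mode.} Let $\psi_a(t)=\sqrt{2/a}\,e^{-t/a}$. For fixed $x$, the form $E(x)$ is that of a Robin operator on the half-line. Its kernel is spanned by $\psi_{W(x)}$, and the rest of its spectrum is $[1,\infty)$. So the component of $v(x,\cdot)$ orthogonal to $\psi_{W(x)}$ has squared norm at most $E(x)$.

As $W$ is merely measurable, we project on a different function. Let $\widetilde W$ be smooth away from the origin, homogeneous of degree zero, and such that $1\le\widetilde W\le W_*$. Put
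\[
w(x)=\int v\,\psi_{\widetilde W(x)}\dd t,\qquad\vartheta(x)=\int\psi_{W(x)}\psi_{\widetilde W(x)}\dd t=\frac{2(W\widetilde W)^{1/2}}{W+\widetilde W}\in[c,1].
\]
The Cauchy--Schwarz inequality gives
\[
w^2\le m\le(1+\eps)\vartheta^{-2}w^2+C_\eps E,\qquad G(\nabla w)\le(1+\eps)\int G(\nabla v)\dd t+\frac{C'm}{|x|^2},
\]
where $C'$ depends on $\eps$ and $\widetilde W$. The potential that multiplies $m$, including the error from Lemma~\ref{ims}, is $g1_{g\le\eta}+C''|x|^{-2}$, and $|x|\ge cR$ on the support of $v$. Fix $\eta$ small and $R$ large. Then this potential is at most $g^\eps$, and it is small enough for $c\eps E$ to absorb its product with $C_\eps E$. Hence
\[
k_2(v)-C\int_\Lambda\frac{u^2}{|X|^2}\dd X\ge(1-3\eps)\int\big(G(\nabla w)+(\lambda-V)w^2\big)\dd x,\qquad V=\frac{(1+\eps)g^\eps}{(1-3\eps)\vartheta^2}.
\]

{\sc Conclusion.} Step 2, Lemma~\ref{scalar} and \eqref{polar} give
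\[
\limsup_{\lambda\to0+}\lambda^{n/2}N(\lambda)\le c_n\Big(\frac{1+\eps}{1-3\eps}\Big)^n\sum_j\int_{\partial\Theta\cap\cU_j}\vartheta_j^{-2n}(g^\eps)^n\dd s.
\]
Let $\widetilde W\to W$ almost everywhere in each chart, so that $\vartheta_j\to1$ boundedly. Then use \eqref{overlap} and let $\eps\to0$.
\end{proof}

Proposition~\ref{upper} and \eqref{lower} prove Theorem~\ref{main}.

\section{The model operator and the remainder}\label{S5}

\subsection{Reduction to the boundary}
Let $\Theta$ be of class $C^{3,1}$. On $\Sigma$ write $r=|X|$, so that the mean curvature is $H=\kappa/r$. For $\mathsf c\in\RR$ consider
\[
k_{\mathsf c}(w)=\int_{\Sigma_R}\Big(|\nabla w|^2+\Big(\lambda-\frac\kappa r+\frac{\mathsf c}{r^2}\Big)w^2\Big)\dd S,\qquad w\in H^1_0(\Sigma_R),
\]
where $\Sigma_R=\Sigma\cap\{r>R\}$.

\begin{prop}\label{eff}
There is $C$ such that, for every large $R$ and some $M_R$,
\[
\ind k_C\le N(\lambda)\le\ind k_{-C}+M_R.
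\]
\end{prop}

\begin{proof}
Let $\nu$ be the outer unit normal. Use the coordinates $(X,t)\mapsto X-t\nu(X)$, with $X\in\Sigma$ and $0\le t<\delta r$. For small $\delta$ their Jacobian $j$ satisfies $j\ge\frac12$, $j=1+\cO(t/r)$ and $j_t=-H+\cO(t/r^2)$. For $u$ supported in this region, an integration by parts in $t$ gives
\begin{equation}\label{tube}
\fq_1(u)=\iint\Big(\big(1+\cO(t/r)\big)|\nabla_\Sigma u|^2+\lambda ju^2+j(u_t+u)^2+j_tu^2\Big)\dd t\dd S.
\end{equation}
Let $\psi=\sqrt2e^{-t}$. Insert $u=w\psi\chi(t/r)$, where $\chi$ is a cut-off equal to one near $0$. The errors due to $\chi$ are exponentially small in $r$, so
\[
\fq_1(u)\le\int\big((1+C/r)(|\nabla w|^2+\lambda w^2)-(H-C/r^2)w^2\big)\dd S.
\]

For the converse, apply Lemma~\ref{ims} with a single conical neighbourhood of $\Sigma$. Write $u=w\psi+u^\perp$ with $w=\int u\psi\dd t$. By the Cauchy--Schwarz inequality,
\[
|\nabla w|^2+\lambda w^2\le(1+C/r)\int(1+Ct/r)^{-1}\big(|\nabla_\Sigma u|^2+\lambda u^2\big)\dd t.
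\]
Next, $\int(u_t+u)^2\dd t\ge\|u^\perp\|^2$, the norm being that of $L^2(\RR_+)$. As $t<\delta r$ on the support of $u$,
\[
\int\Big(H+\frac{C(1+t)}{r^2}\Big)u^2\dd t\le\Big(H+\frac{C'}{r^2}\Big)w^2+\frac{C'}r\|u^\perp\|^2.
\]
For large $R$, the localized form is therefore at least
\[
\int\big((1+C/r)^{-1}(|\nabla w|^2+\lambda w^2)-(H+C'/r^2)w^2\big)\dd S.
\]
In both bounds, the substitution $\widetilde w=(1+C/r)^{\pm1/2}w$ removes the factor in front of $|\nabla w|^2+\lambda w^2$. It changes the potential by $\cO(r^{-2})$.
\end{proof}

\subsection{Weyl asymptotics for the model operator}
The following local estimate is proved in Appendix~\ref{app}.

\begin{prop}\label{local}
Let $A\ge0$ be a self-adjoint operator in an $L^2$ space, with an orthonormal basis of real eigenfunctions, $A\phi_i=\tau_i^2\phi_i$, $\tau_i\ge0$, $\tau_i\to\infty$. Suppose that the underlying space contains a coordinate ball $B=\{|x|<1\}\subset\RR^n$, $n\ge2$, on which the measure is the volume of a smooth metric $g$. Suppose also that $A$ extends $-\Delta_g+q$ defined on $C_c^\infty(B)$, with $q$ smooth and
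\[
\|g_{ij}\|_{C^2}+\|g^{ij}\|_\infty+\|q\|_\infty\le K.
\]
Then, for all $k>0$,
\[
\Big|\sum_{\tau_i<k}\phi_i(0)^2-b_nk^n\Big|\le C(n,K)(1+k)^{n-1}.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{sharp}]
By Proposition~\ref{eff} and \eqref{polar}, it suffices to show that, for fixed $\mathsf c$ and large $R$,
\begin{equation}\label{model}
\ind k_{\mathsf c}=b_n\int_\Sigma(H-\lambda)_+^{n/2}\dd S+\cO(\lambda^{-(n-1)/2}).
\end{equation}
We may assume that $\kappa$ and the metric of $\partial\Theta$ are smooth, provided that only their $C^2$ bounds and the ellipticity of the metric are used. Indeed, mollify them with errors at most $\lambda^3$. Then $\ind k_{\mathsf c}$ lies between the indices of the mollified forms with parameters $(\mathsf c\pm1,\lambda\pm\lambda^2)$, and the right-hand side of \eqref{model} changes only within its remainder.

{\sc Step 1: a weighted Laplacian.} Put
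\[
V=H-\lambda-\mathsf c/r^2,\qquad a=r^{-4/3},\qquad\omega=\max(V,a).
\]
For $r>R/2$ and $R$ large we have $|\mathsf c|/r^2\le a$, as well as
\[
\omega\le C/r,\qquad|\nabla V|+|\nabla\omega|\le C/r^2,\qquad|\nabla^2V|\le C/r^3.
\]
Let $D_-=\Sigma_R\cap\{V>a\}$ and $D_+=\Sigma_R\cap\{V>-2Ma\}$, with a large constant $M$. Both sets lie in $\{r\le C/\lambda\}$. Let $n(D)$ be the index of $\int(|\nabla w|^2-\omega w^2)\dd S$ on $H^1_0(D)$. Then
\[
n(D_-)\le\ind k_{\mathsf c}\le n(D_+).
\]
The first inequality is clear. For the second, use an IMS partition depending on $V/(Ma)$, with transition region $-\frac32\le V/(Ma)\le-1$. The localization error is supported there and is at most $C(M^{-1}r^{-2/3}+r^{-1})^2\le a$, if $M$ and $R$ are large. So $V$ plus this error is at most $\omega$ everywhere, and it is non-positive where $V\le-Ma$.

For $D=D_\pm$, let $\phi_i$ be the Dirichlet eigenfunctions of $-\Delta\phi_i=\tau_i^2\omega\phi_i$, orthonormal in $L^2(D,\omega\dd S)$. Then
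\[
n(D)=\int_De\dd S,\qquad e=\omega\sum_{\tau_i<1}\phi_i^2.
\]
We set $e=0$ outside $D$.

{\sc Step 2: pointwise estimates.} For $X\in\Sigma_R$ put $\ell=c_0\omega r^2$ and $k=\ell\sqrt\omega=c_0\omega^{3/2}r^2\ge c_0$, evaluated at $X$. For a small $c_0$ we have $\ell\le r/10$, and $V$ and $\omega$ differ from their values at $X$ by at most $\omega(X)/4$ on $B(X,\ell)$.

First, $e\le C\omega^{n/2}$ everywhere. Indeed, let $u=\sum_{\tau_i<1}u_i\phi_i$. The function $F=\sum u_i\cosh(\tau_it)\phi_i$ solves $\partial_t(\omega\,\partial_tF)+\Delta F=0$ in $D\times\RR$, with zero boundary values. So $|F|$, extended by zero, is a subsolution. Apply the local boundedness estimate \cite[Theorem 8.17]{GT} on $B(X,c_0\omega^{-1/2})\times(-1,1)$, after rescaling. It gives $u(X)^2\le C\omega^{n/2-1}\sum u_i^2$, which is the claim.

Next, suppose that $V(X)\ge2a(X)$ and $r\ge2R$. Then $B(X,\ell)\subset D_-$. On this ball $\omega=V$, and
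\[
\ell|\nabla\omega|+\ell^2|\nabla^2\omega|\le C\omega.
\]
Dilate the coordinates by a factor comparable to $1/\ell$. The metric $g=k^{-2}\omega g_\Sigma$ then has bounded $C^2$ norm and is uniformly elliptic. After multiplication of the functions by a constant times $\omega^{(2-n)/4}$, the operator $-k^2\omega^{-1}\Delta$ becomes $-\Delta_g+q$ with $|q|\le C$. Proposition~\ref{local} gives $e(X)=b_n\omega^{n/2}(1+\cO(1/k))$.

At all other points of $\Sigma_R$ we have $k\le C$, and the first estimate suffices. Finally,
\[
\big|V_+^{n/2}-(H-\lambda)_+^{n/2}\big|\le C\omega^{n/2-1}r^{-2}\le C\omega^{(n-3)/2}r^{-2}.
\]
Altogether,
\begin{equation}\label{density}
\big|e-b_n(H-\lambda)_+^{n/2}\big|\le C\omega^{(n-3)/2}r^{-2}\quad\text{on }D_+,
\end{equation}
and the left-hand side vanishes on $\Sigma_R\setminus D_+$.

{\sc Step 3: integration.} The region $r\le R$ contributes $\cO(1)$ to the integral in \eqref{model}. It remains to integrate \eqref{density}. If $n\ge3$, the bound $\omega\le C/r$ gives
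\[
\int_{D_+}\omega^{(n-3)/2}r^{-2}\dd S\le C\int_0^{C/\lambda}r^{(n-3)/2}\dd r\le C\lambda^{-(n-1)/2}.
\]
If $n=2$, we must bound $\int\omega^{-1/2}r^{-1}\dd r$ on each ray, on which $\kappa$ is constant. Where $H-\lambda>2a$, we have $\omega\ge(H-\lambda)/2$, and
\[
\int_0^{\kappa/\lambda}(\kappa r-\lambda r^2)^{-1/2}\dd r=\pi\lambda^{-1/2}.
\]
On the rest of $D_+$ we have $|\kappa-\lambda r|\le Cr^{-1/3}$, and the integrand is at most $r^{-1/3}$. The part $r\le\lambda^{-3/4}$ contributes $\cO(\lambda^{-1/2})$. The remaining part has length $\cO(\lambda^{-3/4})$, and the integrand is at most $\lambda^{1/4}$ there. This proves \eqref{model}.
\end{proof}

\subsection{Optimality}
\begin{proof}[Proof of Proposition~\ref{optimal}]
(a) Here $\partial\Theta$ is a sphere of radius $1/2$, and $\kappa$ is a positive constant. On the spherical harmonics of degree $l$, the forms $k_{\pm C}$ reduce to
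\begin{equation}\label{radial}
\int_R^\infty\Big(w'^2+\Big(\frac{\nu^2-1/4}{r^2}-\frac\kappa r+\lambda\Big)w^2\Big)\dd r,\qquad\nu^2=(2l+n-2)^2+\cO(1).
\end{equation}
Put $x=\kappa/(2\sqrt\lambda)$. For $\nu>0$, the same form on $(0,\infty)$ is that of the radial Coulomb problem, whose index is $\#\{j\ge0:j+\nu+\frac12<x\}$. This bounds the index of \eqref{radial} from above. For $l\ge l_0$, the same count with $\nu^2$ increased by a constant bounds it from below. To see this, use an IMS partition at $r\approx2R$, whose inner piece is non-negative when $l_0$ is large.

In all these counts $j+\nu+\frac12=j+2l+n-\frac32+\cO(1/l)$. Increase $l_0$ so that the error is less than $1/4$, and let $m$ be an integer. For $l\ge l_0$, the index of \eqref{radial} is then constant on $|x-m|\le1/4$, and it is the same for $k_C$ and $k_{-C}$.

For $l<l_0$ the index is $x+\cO(1)$. It is at least the index for $l_0$. It is at most the index for the potential $\lambda-\kappa/(r-R)$, because $\kappa/(r-R)\ge\kappa/r+\kappa R/r^2$ and $R$ is large.

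By Proposition~\ref{eff}, $N(\lambda)$ varies by $\cO(1)$ on $|x-m|\le1/4$, uniformly in $m$. An expansion as in the statement would have $A>0$, by Theorem~\ref{main}. It would force a variation of order $m^{n-1}$, a contradiction.

(b) Let $\mathcal B$ be a small open ball around the constant $1$ in $C^2(\SSS^{n-1})$. For $\phi\in\mathcal B$, the cone $\{z>|x|\phi(x/|x|)\}$ is convex and has $\kappa>0$. Write $N_\phi$ and $\cI_\phi$ for the associated quantities. If the assertion fails, then $\mathcal B$ is the union of the sets
\[
F_m=\big\{\phi\in\mathcal B:\ \lambda^{n/2}N_\phi(\lambda)\ge c_n\cI_\phi-m\,\eps(\lambda)\text{ for all }\lambda<1/m\big\}.
\]
By Baire's theorem, some $F_m$ is dense in a ball, with centre $\phi$. For a small $\eta>0$, choose $\phi_i\in F_m$ within $C^2$ distance $1/i$ of $\phi+\eta\,i^{-2}\cos(i\theta_1)$, where $\theta_1$ is the first coordinate on $\SSS^{n-1}$.

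Then $\phi_i\to\phi$ in $C^1$. The curvatures are $\kappa-\eta\,b\cos(i\theta_1)+o(1)$, where $b$ is continuous and positive almost everywhere. By strict convexity of $t\mapsto t^n$, the numbers $\cI_{\phi_i}$ tend to a limit $\cI'>\cI_\phi$. On the other hand, by \eqref{graph} the quadratic forms converge in norm on $H^1(\RR^n\times\RR_+)$. So for fixed $\lambda$ and large $i$ we have $N_{\phi_i}(\lambda)\le N_\phi(\lambda-\lambda^2)$. Hence
\[
\lambda^{n/2}N_\phi(\lambda-\lambda^2)\ge c_n\cI'-m\,\eps(\lambda),
\]
which contradicts Theorem~\ref{main} as $\lambda\to0$.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{local}}\label{app}

All constants depend only on $n$ and $K$. Let $k\ge1$, and let $\Pi_k$ be the spectral projector of $A$ on $[0,k^2)$. For $u$ in its range, $\cosh(t\sqrt A)u$ solves $(\partial_t^2+\Delta_g-q)F=0$ in $B\times\RR$. Local boundedness on balls of radius $c/k$ gives
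\begin{equation}\label{sup}
\sup_{|x|<1/2}|u|\le Ck^{n/2}\|u\|.
\end{equation}

Let $\rho$ be the geodesic distance to $0$. The curvature is bounded, and the injectivity radius at $0$ is bounded below. By the comparison theorems, on a geodesic ball of fixed radius inside $\{|x|<1/2\}$, the volume density in normal coordinates is $1+\cO(\rho^2)$, and $\Delta_g\rho=(n-1)/\rho+\cO(\rho)$. Let $\chi(\rho)$ be a cut-off supported in this ball and equal to one near $0$. For a smooth radial function $F$ on $\RR^n$ put $IF=\chi(\rho)F(\rho)$. Then $\cE F:=AIF+I\Delta F$ is supported in the same ball, and
\begin{equation}\label{err}
|\cE F|\le C\big(|F|+\rho|F'|\big).
\end{equation}

Let $G_t$ be the Euclidean heat kernel. Take $t=1/(4k^2)$ and $v=IG_t$, so that $\|v\|^2\le Ck^n$. Let $\mu$ be the spectral measure of $v$ for $A$. Let $\mu_0$ be that of $G_t$ for $-\Delta$, namely $\dd\mu_0(s)=e^{-2ts}\dd(b_ns^{n/2})$. Let $\mu_1$ be the mixed spectral measure, for $-\Delta$, of $G_t$ and $I^*v=(1+\cO(\rho^2))G_t$. Then $\mu_1$ has the same total mass as $\mu$, and the total variation of $\mu_1-\mu_0$ is at most $C\|G_t\|\,\|\rho^2G_t\|\le Ck^{n-2}$.

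{\sc Step 1: Stieltjes transforms.} Let $S$ and $S_1$ be the Stieltjes transforms of $\mu$ and $\mu_1$ at $z=k^2+iy$, with $y\ge k$. The density of $\mu_0$ is $\cO(k^{n-2})$, so $|\im S_1|\le Ck^{n-2}$. For $F=(-\Delta-z)^{-1}G_t$ we have $(A-z)IF=v+\cE F$ and $S_1=\langle IF,v\rangle$. Therefore
\[
|S-S_1|\le\|\cE F\|\,\|(A-\bar z)^{-1}v\|,\qquad\|(A-\bar z)^{-1}v\|^2=\frac{\im S}y\le\frac{Ck^n}{y^2}.
\]
By \eqref{err} and Plancherel's theorem,
\[
\|\cE F\|^2\le C\int e^{-t|\xi|^2}\Big(\frac1{||\xi|^2-z|^2}+\frac{k^4}{||\xi|^2-z|^4}\Big)\dd\xi\le
\begin{cases}Ck^{n+2}y^{-3},&y\le k^2,\\ Ck^ny^{-2},&y\ge k^2.\end{cases}
\]
For $k\le y\le k^2$ this implies $\im S\le Ck^{n-2}+Ck^{(n-2)/2}(\im S)^{1/2}$, and hence $\im S\le Ck^{n-2}$. In both ranges of $y$ we conclude that
\begin{equation}\label{stieltjes}
|S-S_1|\le Ck^ny^{-2}.
\end{equation}

{\sc Step 2: Pleijel's argument.} With $\xi=(s-k^2)/k$, let
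\[
\Phi(s)=\frac12-\frac1\pi\Big(\arctan\xi+\frac\xi{1+\xi^2}\Big).
\]
The equality of the total masses and \eqref{stieltjes} give
\[
\int\Phi\dd(\mu-\mu_1)=-\frac1\pi\int_k^\infty\re(S-S_1)\dd y-\frac k\pi\re(S-S_1)\Big|_{y=k}=\cO(k^{n-1}).
\]
Moreover $|\Phi-1_{s<k^2}|\le C/(1+\xi^2)$. The integral of $1/(1+\xi^2)$ against $\mu$ is $k\im S|_{y=k}=\cO(k^{n-1})$, and the same bound holds for $\mu_0$. Thus
\begin{equation}\label{mu}
\|\Pi_kv\|^2=\mu_0\big([0,k^2)\big)+\cO(k^{n-1}).
\end{equation}

{\sc Step 3: removal of the heat factor.} Let $u$ be in the range of $\Pi_k$. Differentiating $\langle e^{-(t-s)A}u,IG_s\rangle$ in $s$, we get
\[
\langle u,v\rangle-(e^{-tA}u)(0)=\int_0^t\langle e^{-(t-s)A}u,\cE G_s\rangle\dd s.
\]
By \eqref{err}, $\|\cE G_s\|_{L^1}\le C$. So \eqref{sup} bounds the right-hand side by $Ck^{n/2-2}\|u\|$. It follows that
\[
\|\Pi_kv\|^2=\sum_{\tau_i<k}e^{-2t\tau_i^2}\phi_i(0)^2+\cO(k^{n-2}).
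\]
Put $d(\tau)=\sum_{\tau_i<\tau}\phi_i(0)^2-b_n\tau^n$. Then \eqref{mu} says that the integral of $e^{-\tau^2/(2k^2)}$ over $[0,k)$ against the Stieltjes measure of $d$ is $\cO(k^{n-1})$. An integration by parts yields
\[
|d(k)|\le Ck^{n-1}+(e^{1/2}-1)\sup_{\tau\le k}|d(\tau)|,\qquad k\ge1.
\]
By \eqref{sup}, $|d|\le C$ on $[0,1]$. Since $e^{1/2}-1<1$, taking the supremum over $k\le k_1$ gives $\sup_{\tau\le k_1}|d(\tau)|\le Ck_1^{n-1}$ for every $k_1\ge1$. \qed

\end{document}
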